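# Polynomial comonads and their bicomodules over an arbitrary base ∞-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak, Garner and Fairbanks proved that comonoids, comonoid maps and bicomodules of polynomial functors on sets are categories, retrofunctors and parametric right adjoints. We extend this theorem from sets to an ∞-category $E$ with finite limits. The classification of comonoids and their maps needs no further hypothesis. The whole theorem holds when $E$ has totalizations and pullback-stable geometric realizations, so in every elementary topos and every ∞-topos. For extensive bases this hypothesis is also necessary. In particular, polynomial comonads on spaces are exactly Segal spaces, not necessarily complete.

## 1. Introduction

### Previous results

Ahman and Uustalu [AU] showed that polynomial comonads on **Set** are small categories. The main theorem of Spivak, Garner and Fairbanks [SGF] extends this to an equivalence of proarrow equipments: comonad maps are retrofunctors, and bicomodules are parametric right adjoints between copresheaf categories. They ask for the most general context in which the theory works. The strongest subsequent results known to me are the following.

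- Shapiro and Spivak [SS] treat an ordinary category with finite limits. They identify polynomial comonads with internal categories whose source map is exponentiable, and coalgebras with internal copresheaves. They also identify bicomodules between *discrete* internal categories with many-variable polynomials.
- Chen [Ch] studies the polynomial functors on spaces of [GHK] and suggests that their comonads should be complete Segal spaces. As a partial result, he associates to each comonad an augmented cosimplicial space with a Segal-like property.
- Fairbanks, Carlson and Spivak [FCS] study non-polynomial comonads and leave bicomodules to future work.

To my knowledge, polynomial comonads had not been classified over spaces or any other nontrivial ∞-topos, and the bicomodule theorem was known only over **Set**.

### New results

From now on, *category* means ∞-category and *2-category* means (∞,2)-category. Ordinary categories are a special case.

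Let $E$ have finite limits, and let $\mathcal E$ be the indexed category $I\mapsto E/I$. A map $p:M\to P$ is *exponentiable* if $p^*$ has a right adjoint $p_*$. It then defines an indexed endofunctor $Z\mapsto\Sigma_P\,p_*(M\times Z)$ of $\mathcal E$. These functors and their indexed transformations form a monoidal category $\mathrm{Poly}_E$ under composition. Section 5 shows that this is the usual category of polynomials.

A *category object* is a simplicial object $X$ of $E$ satisfying the Segal condition. Completeness is not required. Write $\sigma,\tau:X_1\to X_0$ for source and target. A map $Y\to X$ is a *left fibration* if $Y_n\simeq Y_0\times_{X_0}X_n$ via the initial vertex, for all $n$. We regard objects of $E$ as constant category objects. The indexed category of copresheaves on $X$ is
$$\mathcal E^X(I)=\{\text{left fibrations over }I\times X\}.$$

A *retrofunctor* from $X$ to $Y$ is a span $X\xleftarrow{f}Y'\xrightarrow{g}Y$ with $f_0$ invertible and $g$ a left fibration. Retrofunctors compose by pullback. Let $\mathrm{Ret}(E)$ be the category of category objects with exponentiable source, and retrofunctors.

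**Theorem A.** *For every category $E$ with finite limits there is an equivalence*
$$\mathrm{Ret}(E)\simeq\mathrm{Comon}(\mathrm{Poly}_E),\qquad X\mapsto c_X .$$
*The comonad $c_X$ is carried by the polynomial $\sigma:X_1\to X_0$, and its indexed category of coalgebras is $\mathcal E^X$.*

Write $s_X:\mathcal E^X\rightleftarrows\mathcal E:t_X$ for the forgetful and cofree functors. An indexed functor $F:A\to A'$, where $A$ has a terminal object, is a *parametric right adjoint* (*pra*) if $A\to A'/F1$ has an indexed left adjoint. This is the notion of Kock and Kock [KK]. Let $\mathbf{Pra}(E)$ be the 2-category of the $\mathcal E^X$ for $X\in\mathrm{Ret}(E)$, pras, and indexed transformations. Consider the condition

> **(H)** $E$ has totalizations of cosimplicial objects, and pullback-stable geometric realizations of simplicial objects.

For an ordinary category with finite limits, (H) says only that reflexive coequalizers exist and are pullback-stable.

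**Theorem B.** *If $E$ satisfies (H), there is a commutative square of 2-categories*
$$\begin{array}{ccc}\mathrm{Ret}(E)&\longrightarrow&\mathbf{Pra}(E)\\ \simeq\big\downarrow&&\big\downarrow\simeq\\ \mathrm{Comon}(\mathrm{Poly}_E)&\longrightarrow&\mathbf{Comod}(\mathrm{Poly}_E).\end{array}$$
*The right-hand equivalence sends $F:\mathcal E^X\to\mathcal E^Y$ to the bicomodule $s_YFt_X$, and composition to cotensor product.*

For $E=\mathbf{Set}$ this is the theorem of [SGF]. Condition (H) also holds in every elementary topos, quasitopos and ∞-topos.

**Theorem C.** *Let $E$ have finite limits, and suppose that either*

1. *$E$ is an ordinary category with disjoint, pullback-stable finite coproducts, or*
2. *$E$ has countable products and disjoint, pullback-stable countable coproducts.*

*Then every bicomodule in $\mathrm{Poly}_E$ is induced by a pra if and only if (H) holds.*

We also show that over **Cat** and **Top** even the usual composition of bicomodules breaks down (Proposition 7.1).

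Three ideas are borrowed. Slicing a comonad $c$ over $c1$ comes from [SGF]. So does the use of Wood's coincidence of Kleisli and Eilenberg–Moore objects [Wo]. The reconstruction of a category object adapts Lawvere's structure–semantics adjunction [La].

## 2. Background

We choose universes so that the categories under discussion are small.

Fix a base category $\mathcal I$ with a terminal object. Indexed categories are functors $\mathcal I^{op}\to\mathrm{Cat}$. They form a cartesian closed 2-category $\mathbf{ICat}$, with hom-categories $\mathrm{Fun}(A,A')$ and internal homs $[A,A']$.

An indexed category *has* limits or colimits of a given shape if its fibres have them and reindexing preserves them. They are then computed pointwise in each $\mathrm{Fun}(T,A)$. For $P\in A(1)$, the slice $A/P$ is formed fibrewise. An indexed functor is *comonadic* if it has an indexed right adjoint and is fibrewise comonadic. *Monadic* is dual.

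We use the following standard facts and their duals.

**(F1)** An indexed functor has an indexed adjoint exactly when it has fibrewise adjoints whose Beck–Chevalley maps are invertible [HA, §7.3.2].

**(F2)** A slice projection creates colimits and weakly contractible limits, such as pullbacks and totalizations [HTT, 1.2.13.8, 4.4.2.9]. A comonadic functor creates colimits, and limits of any shape that its comonad preserves [HA, §4.2.3].

**(F3)** A left adjoint $s$ is comonadic exactly when it is conservative and $s$-split cosimplicial objects have limits preserved by $s$ [HA, 4.7.3.5]. In that case, with $s\dashv t$, we have the cobar resolution
$$\mathrm{id}\simeq\mathrm{Tot}\,(ts)^{\bullet+1}.\tag{1}$$
It splits after composing with $s$ on the left or with $t$ on the right. A functor over $C$ between two categories comonadic over $C$ is an equivalence if the canonical comparison of cofree functors is invertible [HA, 4.7.3.16].

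**(F4)** For a comonad $c$ on an indexed category $\mathcal U$, let $A_c$ be its fibrewise category of coalgebras. Then
$$\mathrm{Fun}(T,A_c)\simeq\mathrm{LComod}_c(\mathrm{Fun}(T,\mathcal U)),$$
naturally in $c$ and 2-naturally in $T$. The functor $c\mapsto A_c$ embeds the category of comonads on $\mathcal U$ fully faithfully in $\mathbf{ICat}_{/\mathcal U}$, with image the comonadic functors. Here the slice is taken in the underlying category of $\mathbf{ICat}$.

This is the formal theory of comonads [He]. The displayed formula holds because comodule categories commute with limits and cotensors. For the rest, $s\dashv t$ exhibits $st$ as the coendomorphism object of $s$. By [HA, §4.7.1], comonad maps $st\to d$ are therefore $d$-coactions on $s$, that is, lifts of $s$ to $A_d$.

**(F5)** Let $V$ be a monoidal category with totalizations that are preserved by the tensor product in each variable. Let $\mathbf{Mod}_V$ be the 2-category whose objects are right $V$-module categories with totalizations, preserved by the action in each variable. Its 1-cells are the $V$-linear functors preserving totalizations.

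The 2-category $\mathbf{Comod}(V)$ is the full sub-2-category of $\mathbf{Mod}_V$ on the modules $\mathrm{LComod}_c(V)$. By the duals of [HA, 4.8.4.1, 4.8.4.9], evaluation at $c$ identifies its hom-categories with categories of bicomodules, and its composition is the cotensor product. The functor $\mathrm{Comon}(V)\to\mathbf{Comod}(V)$ is corestriction of comodules. For ordinary $V$ this is the usual equipment of bicomodules.

## 3. Comonads that are parametric right adjoints

Write $\mathrm{Pra}(A,A')\subseteq\mathrm{Fun}(A,A')$ for the full subcategory of pras.

**Lemma 3.1.**

1. *Indexed right adjoints are pras, and pras are closed under composition. If $F$ is a pra and $a\in A(1)$, then $A/a\to A'/Fa$ has an indexed left adjoint.*
2. *Pras preserve fibrewise all weakly contractible limits that exist.*
3. *If $A$ has a terminal object and realizations, and $A'$ has totalizations, then $\mathrm{Pra}(A,A')$ is closed under totalizations in $\mathrm{Fun}(A,A')$.*

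*Proof.* (1) Right adjoints preserve terminal objects, so they are pras. If $L$ is left adjoint to $A\to A'/F1$, then $(y\to Fa)\mapsto(Ly\to a)$ is left adjoint to $A/a\to A'/Fa$. So if $G$ is another pra, $A\to A'/F1\to A''/GF1$ is a composite of right adjoints.

(2) A pra is a right adjoint followed by a slice projection.

(3) Let $F=\mathrm{Tot}\,F^\bullet$, and let $L^n$ be left adjoint to $A\to A'/F^n1$. Given $y\to F1$ in $A'(I)$, write $y^n$ for $y$ regarded as an object over $F^n1$. Naturally in $a\in A(I)$,
$$\mathrm{Map}_{/F1}(y,Fa)\simeq\mathrm{Tot}\,\mathrm{Map}_{/F^\bullet1}(y^\bullet,F^\bullet a).$$
The terms on the right are corepresented by the objects $L^ny^n$. By the Yoneda lemma these form a simplicial object, and its realization corepresents the left side. This gives fibrewise left adjoints. Since reindexing preserves realizations, their Beck–Chevalley maps are realizations of those of the $L^n$. They are therefore invertible. ∎

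The next lemma is a version of Eilenberg and Moore's theorem on adjoint monads [EM]. It needs no completeness assumption.

**Lemma 3.2.** *Let $U:A\to C$ be a comonadic indexed functor with right adjoint $R$. If $UR$ has an indexed left adjoint, then so does $U$. Dually, a monadic indexed functor has an indexed right adjoint if its monad does.*

*Proof.* First work in one fibre, and let $\mathcal S$ denote spaces. Let $\widehat A\subseteq\mathrm{Fun}(A,\mathcal S)^{op}$ consist of the $\Phi$ for which $\Phi R$ is corepresentable, say by $\widehat U\Phi$. The Yoneda embedding gives $i:A\to\widehat A$ with $\widehat Ui\simeq U$. Since $\mathrm{Map}(\Phi,ia)\simeq\Phi(a)$, we have $\widehat U\dashv iR$.

Let $\kappa$ be the comparison functor from $\widehat A$ to the coalgebras of this adjunction. Then $\kappa i$ lies over $C$ and preserves cofree objects, so it is an equivalence by (F3).

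Fix $Z\in C$ and put $\Phi=\mathrm{Map}(Z,U-)$. By hypothesis $\Phi\in\widehat A$. Consider the natural map
$$\Phi(a)\simeq\mathrm{Map}(\Phi,ia)\longrightarrow\mathrm{Map}(\kappa\Phi,\kappa ia).$$
It is invertible for $a=RZ'$, since both sides are then $\mathrm{Map}(\widehat U\Phi,Z')$. Both sides carry the resolution (1) to a limit diagram. For the left side this holds because $U$ splits the resolution. The map is therefore invertible for all $a$, so $\Phi$ is corepresentable.

Thus $U$ has fibrewise left adjoints $L$, and $UL\dashv UR$ fibrewise. The Beck–Chevalley map of $UL$ is obtained by applying $U$ to that of $L$. It is invertible by hypothesis, and $U$ is conservative. Hence $L$ is indexed. ∎

**Proposition 3.3.** *Let $\mathcal U$ be an indexed category with finite limits, and put $V=\mathrm{Pra}(\mathcal U,\mathcal U)$. For an indexed functor $s:A\to\mathcal U$ the following are equivalent.*

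1. *$s$ is comonadic and its comonad lies in $V$.*
2. *$s$ factors as $A\xrightarrow{U}\mathcal U/B\xrightarrow{\Sigma_B}\mathcal U$, where $U$ is monadic and its monad has an indexed right adjoint.*

*In this case $s$ is a pra and $B\simeq s1$.*

*Proof.* (1)⇒(2). Write $s\dashv t$ and $c=st$. Then $t1$ is terminal in $A$. By Lemma 3.1(2), $c$ preserves pullbacks, so $s$ creates them.

Put $B=s1$ and let $U:A\to\mathcal U/B$ be the induced functor. It has the indexed right adjoint $RZ=1\times_{tB}tZ$, and
$$URZ\simeq B\times_{cB}cZ.$$
So $UR$ is the composite of $\mathcal U/B\to\mathcal U/cB$ with pullback along $B\to cB$. Both functors have indexed left adjoints, the first by Lemma 3.1(1).

The functor $U$ is conservative. A $U$-split simplicial or cosimplicial object is $s$-split. By (F2) and (F3) it has a colimit, respectively a limit, that is preserved by $s$ and hence by $U$. It follows in turn that $U$ is comonadic, that it has an indexed left adjoint $L$ by Lemma 3.2, and that it is monadic. Finally, $UL\dashv UR$.

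(2)⇒(1). The monadic functor $U$ creates limits. So $A$ has a terminal object, $s1\simeq B$, and $s$ is a pra by definition. By Lemma 3.2, $U$ has an indexed right adjoint $R$, so $s$ has the right adjoint $t=R(B\times-)$. Both $U$ and $\Sigma_B$ are conservative and create totalizations, so $s$ is comonadic. Its comonad $st$ is a composite of pras. ∎

By (F4), $\mathrm{Comon}(V)$ is equivalent to the full subcategory of $\mathbf{ICat}_{/\mathcal U}$ on the functors described in this proposition.

## 4. Bicomodules

**Theorem 4.1.** *Let $\mathcal U$ be an indexed category with finite limits, totalizations and realizations, and put $V=\mathrm{Pra}(\mathcal U,\mathcal U)$. Let $\mathbf P$ be the 2-category of the $A_c$ for $c\in\mathrm{Comon}(V)$, pras, and indexed transformations. Then $V$ satisfies the hypotheses of (F5), and*
$$\mathsf H=\mathrm{Pra}(\mathcal U,-):\mathbf P\longrightarrow\mathbf{Comod}(V)$$
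*is an equivalence of 2-categories under $\mathrm{Comon}(V)$.*

*Proof.* By (F2) and Lemma 3.1(2), each $A_c$ has realizations and totalizations. By Lemma 3.1(3), the hom-categories of $\mathbf P$ have pointwise totalizations. Precomposition preserves them, and so does postcomposition, by Lemma 3.1(2). Hence $V$ satisfies the hypotheses of (F5), and the restricted Yoneda embedding is a 2-functor $\mathsf H:\mathbf P\to\mathbf{Mod}_V$.

Let $A=A_c$. By Proposition 3.3, its adjunction $s\dashv t$ lies in $\mathbf P$.

*Objects.* For $T\in\mathbf P$, an indexed functor $F:T\to A$ is a pra if and only if $sF$ is. One direction is Lemma 3.1(1). For the other, (1) gives $F\simeq\mathrm{Tot}\,(tc^\bullet sF)$, which is a totalization of pras.

Consequently (F4) restricts to an equivalence of right $V$-modules
$$\mathsf H(A_c)\simeq\mathrm{LComod}_c(V),$$
natural in $c$. It also follows that every functor $A_c\to A_d$ over $\mathcal U$ is a pra. So $\mathsf H$ is an essentially surjective 2-functor to $\mathbf{Comod}(V)$, and it lies under $\mathrm{Comon}(V)$.

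*Hom-categories.* Let $A'\in\mathbf P$. We have a commutative square
$$\begin{array}{ccc}\mathrm{Pra}(A,A')&\xrightarrow{\ \mathsf H\ }&\mathbf{Mod}_V(\mathsf HA,\mathsf HA')\\ {\scriptstyle-\circ t}\big\downarrow&&\big\downarrow{\scriptstyle-\circ\mathsf Ht}\\ \mathrm{Pra}(\mathcal U,A')&\xrightarrow{\ \simeq\ }&\mathbf{Mod}_V(V,\mathsf HA').\end{array}$$
The vertical functors have right adjoints $-\circ s$ and $-\circ\mathsf Hs$. All four categories have pointwise totalizations, and the vertical functors preserve them.

The vertical functors are also conservative. Indeed, by (1), every object of $A$ is a totalization of objects in the image of $t$, and every object of $\mathsf HA$ is a totalization of objects in the image of $\mathsf Ht$. The objects of the two upper categories are functors that preserve totalizations.

So both vertical functors are comonadic. A 2-functor preserves adjunctions, so the top functor commutes with the right adjoints. By (F3) it is an equivalence. ∎

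The bicomodule corresponding to $F:A\to A'$ is the value of $\mathsf HF$ at the comodule $c$. This comodule corresponds to $t\in\mathsf HA$, so the bicomodule is $s'Ft$.

## 5. Polynomials and spans

From now on $\mathcal I=E$ and $\mathcal U=\mathcal E$. Then $(\mathcal E/P)(I)=E/(I\times P)$. Reindexing along a map $u$ has a left adjoint $\Sigma_u$, given by composition. An indexed functor *preserves sums* if it commutes with all $\Sigma_u$ via the canonical maps.

**Lemma 5.1.** *The category of sum-preserving indexed functors $\mathcal E/P\to\mathcal E/Q$ is equivalent to the category of spans $P\xleftarrow{p}M\xrightarrow{q}Q$. Such a span gives the functor $q_!p^*:Y\mapsto Y\times_PM$. The indexed left adjoints $\mathcal E/P\to\mathcal E/Q$ are exactly the $q_!p^*$ with $p$ exponentiable.*

*Proof.* The total category of $\mathcal E/P$ is the category of diagrams $I\leftarrow Y\to P$. This is the free cocartesian fibration on $E/P\to E$ [GHN, Theorem 4.5]. Sum-preserving indexed functors are the functors over $E$ that preserve both cartesian and cocartesian arrows. Restriction to $E/P$ is therefore fully faithful on them.

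The restrictions are cartesian functors out of the representable fibration $E/P$. By Yoneda, evaluation at the diagonal $P\to P\times P$ is thus a fully faithful functor to $E/(P\times Q)$. It is essentially surjective because it sends $q_!p^*$ to $M$.

By taking mates in (F1), an indexed functor is an indexed left adjoint exactly when it preserves sums and has fibrewise right adjoints.

Now $p$ is exponentiable exactly when $-\times_PM:E/P\to E$ has a right adjoint $G$. Given $G$, take $p_*Z=P\times_{GM}GZ$. This criterion shows that $p$ is exponentiable if $q_!p^*$ has a right adjoint. It also shows that each $I\times p$ is exponentiable if $p$ is, which gives the converse. ∎

Taking $Q=1$, we obtain
$$\mathrm{Pra}(\mathcal E,\mathcal E)=\mathrm{Poly}_E .$$
For ordinary locally cartesian closed $E$ this is due to Kock and Kock [KK].

The lemma also computes morphisms. A transformation from the polynomial $M\to P$ to the polynomial $M'\to P'$ consists of a map $f:P\to P'$ and a transformation between right adjoints $\mathcal E\to\mathcal E/P$. On passing to left adjoints, the latter becomes a map $f^*M'\to M$ over $P$. These are the morphisms of polynomials of [GK, SS, Ch].

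## 6. Category objects

### The copresheaf functor

Category objects in $E$ form a category $\mathrm{Seg}(E)$ with finite limits. It has a 2-category of spans, with hom-categories $\mathrm{Seg}(E)/(X\times Y)$ and composition by pullback [Hau, Mac].

Left fibrations are stable under pullback. If $g$ is a left fibration, then $gf$ is one if and only if $f$ is. So the spans whose right leg is a left fibration form a locally full sub-2-category $\mathbf{Sp}$, and
$$\mathcal E^X(I)=\mathbf{Sp}(I,X).$$
Reindexing along $I'\to I$ is precomposition with the span $I'=I'\to I$. Thus $X\mapsto\mathcal E^X$ is a restricted Yoneda embedding $\mathbf{Sp}\to\mathbf{ICat}$. It sends a span $(f,g)$ to $g_!f^*$. For constant $B$ we have $\mathcal E^B=\mathcal E/B$.

The category $\mathrm{Ret}(E)$ is a subcategory of the underlying category of $\mathbf{Sp}$. Its object $1$ is terminal: left fibrations over $1$ are constant, so the essentially unique retrofunctor to $1$ is $X\leftarrow X_0\to1$. We obtain a functor
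$$\mathrm{Ret}(E)\longrightarrow\mathbf{ICat}_{/\mathcal E},\qquad X\longmapsto\big(s_X:\mathcal E^X\xrightarrow{U_X}\mathcal E/X_0\to\mathcal E\big),\tag{2}$$
where $U_XY=Y_0$.

### Straightening and Yoneda

Let $N$ be the Rezk nerve, applied fibrewise to turn indexed categories into simplicial presheaves on $E$. Let $\langle-\rangle$ be its left adjoint. For Segal $X$, the unit $X\to N\langle X\rangle$ induces equivalences on mapping spaces [Re] and on categories of left fibrations [BdB].

Put $\Omega(I)=\mathrm{PSh}(E/I)$, so that $\mathcal E\subseteq\Omega$. We use the two main theorems of Martini [Ma] for the ∞-topos $\mathrm{PSh}(E)$.

**Straightening.** Left fibrations over an indexed category $C$ are classified by $[C,\Omega]$, naturally in $C$. A left fibration of presheaves over $I\times X$ is levelwise representable exactly when its classifying functor lands in $\mathcal E$. Hence, naturally in $X$,
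$$\mathcal E^X\simeq[\langle X\rangle,\mathcal E].$$

**Yoneda.** Write $\Gamma(I,Z)$ for the space of sections of $Z\to I$. Say that $\Phi\in[C,\mathcal E](I)$ is *corepresented* by $h\in C(I)$ and $\iota\in\Gamma(I,\Phi h)$ if $\iota$ induces equivalences
$$\mathrm{Map}(u^*h,a)\simeq\Gamma(I',(u^*\Phi)a)$$
for all $u:I'\to I$ and $a\in C(I')$. In that case, evaluation at $\iota$ is an equivalence $\mathrm{Map}(\Phi,\Psi)\simeq\Gamma(I,\Psi h)$ for every $\Psi\in[C,\mathcal E](I)$.

For $x:I\to B$, let $\gamma_x\in E/(I\times B)$ denote the graph of $x$.

**Lemma 6.1.** *For every category object $X$, the functor $U_X$ is monadic, and its monad is carried by $\tau_!\sigma^*$.*

*Proof.* Put $B=X_0$. For $x:I\to B$, let $h^x\in\mathcal E^X(I)$ be the copresheaf corepresented by $x$. Then $U_Xh^x=I\times_BX_1$. Yoneda gives $\mathrm{Map}(h^x,a)\simeq\mathrm{Map}(\gamma_x,U_Xa)$, compatibly with reindexing.

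Every object $(u,z):Z\to I\times B$ equals $\Sigma_u\gamma_z$. Reindexing along $u$ in $\mathcal E^X$ also has a left adjoint $\Sigma_u$, namely composition with $u\times X$. These left adjoints satisfy Beck–Chevalley and commute with $U_X$. So $L_XZ=\Sigma_uh^z$ defines an indexed left adjoint to $U_X$, and $U_XL_XZ=Z\times_BX_1$.

For a left fibration $Y$, each $Y_n$ is naturally a pullback of $Y_0$. Hence $U_X$ is conservative, and a $U_X$-split simplicial object is split in every degree. Its degreewise colimit therefore exists. That colimit is a left fibration because pullback preserves split colimits. Now apply (F3). ∎

### Reconstruction

Let $\mathrm{Seg}_B(E)$ be the fibre of the functor $X\mapsto X_0$ over $B$.

**Proposition 6.2.** *The functor $\mathrm{Seg}_B(E)^{op}\to\mathbf{ICat}_{/(\mathcal E/B)}$, $X\mapsto U_X$, is fully faithful. Its image consists of the monadic functors whose monad preserves sums.*

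*Proof.* An indexed functor $U:A\to\mathcal E/B\simeq[B,\mathcal E]$ transposes to a map $e:B\to[A,\mathcal E]$. For $x:I\to B$, the object $e_x(a)$ is the pullback of $Ua$ along $\gamma_x$. Define a simplicial presheaf $\mathrm{Str}(A)$ by
$$\mathrm{Str}(A)_n=N_n[A,\mathcal E]\times_{(N_0[A,\mathcal E])^{n+1}}B^{n+1}.$$
It is Segal and has object of objects $B$. Its arrows from $x$ to $y$ are the transformations $e_x\to e_y$. By construction and by straightening, there are equivalences
$$\mathrm{Map}_B(X,\mathrm{Str}\,A)\simeq\mathrm{Map}_{B/}(\langle X\rangle,[A,\mathcal E])\simeq\mathrm{Map}_{/(\mathcal E/B)}(A,\mathcal E^X),\tag{3}$$
natural in $A$ and in $X\in\mathrm{Seg}_B(E)$.

Suppose now that $U$ is monadic with left adjoint $L$, and that $UL$ preserves sums. By Lemma 5.1, $UL$ comes from a span $B\leftarrow M\to B$. By adjunction, $e_x$ is corepresented by $L\gamma_x$ and the unit $\iota_x$. Yoneda gives equivalences
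$$\mathrm{Map}(e_x,e_y)\xrightarrow{\ \simeq\ }\Gamma(I,e_yL\gamma_x)\simeq\mathrm{Map}_{/B\times B}(I,M),\qquad\alpha\mapsto\alpha(\iota_x),\tag{4}$$
natural in $(x,y):I\to B\times B$. Thus $\mathrm{Str}(A)_1\simeq M$ over $B\times B$. By the Segal condition every level is then representable, so $X=\mathrm{Str}(A)$ lies in $\mathrm{Seg}_B(E)$.

Under (3), the identity of $X$ gives a functor $\kappa:A\to\mathcal E^X$ over $\mathcal E/B$. Apply $U_X$ to the canonical map $L_X\to\kappa L$. The result is a transformation of sum-preserving functors, so it corresponds to a map of spans $X_1\to M$.

To identify this map, evaluate at $\gamma_x$. The map $h^x\to\kappa L\gamma_x$ is classified by $\iota_x$, so it sends an arrow $\alpha:e_x\to e_y$ to $\alpha(\iota_x)$. The map of spans is therefore the equivalence (4). Since $U_X$ is conservative, $L_X\to\kappa L$ is invertible. By Lemma 6.1 and (F3), $\kappa$ is an equivalence. Together with Lemma 6.1, this identifies the image.

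Finally, take any $X\in\mathrm{Seg}_B(E)$ and put $A=\mathcal E^X$. Under (3), the identity of $A$ gives $\eta:X\to\mathrm{Str}(\mathcal E^X)$. Here $M=X_1$, and the composite of $\eta_1$ with (4) sends $f:x\to y$ to $f\circ\mathrm{id}_x$. So $\eta$ is invertible in degrees $0$ and $1$, and hence in all degrees. Now (3) gives
$$\mathrm{Map}_B(X',X)\simeq\mathrm{Map}_{/(\mathcal E/B)}(\mathcal E^X,\mathcal E^{X'}).$$
By naturality this equivalence is $f\mapsto f^*$. ∎

### Proof of Theorem A

We first identify the image of (2). By Lemmas 5.1 and 6.1 and Proposition 6.2, the functors $U_X$ with $\sigma$ exponentiable are exactly the monadic functors to slices of $\mathcal E$ whose monad has an indexed right adjoint. By Proposition 3.3 and (F4), the full subcategory on the image of (2) is thus $\mathrm{Comon}(\mathrm{Poly}_E)$.

The right adjoint of the monad $\tau_!\sigma^*$ is $\sigma_*\tau^*$. Hence
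$$c_X(Z)=\Sigma_{X_0}\,\sigma_*\tau^*(X_0\times Z)=\Sigma_{X_0}\,\sigma_*(X_1\times Z),$$
which is the stated carrier.

It remains to show that
$$\mathrm{Map}_{\mathrm{Ret}}(X,Y)\longrightarrow\mathrm{Map}_{/\mathcal E}(\mathcal E^X,\mathcal E^Y)$$
is an equivalence. Both sides map to the space of left fibrations over $Y$, by $(f,g)\mapsto g$ and by $F\mapsto F1$. These maps are compatible, because the terminal object of $\mathcal E^X(1)$ is the span $1\leftarrow X=X$, and precomposing with it forgets the left leg. We compare the fibres over a left fibration $g:Y'\to Y$.

On the left, the fibre is the space of maps $f:Y'\to X$ with $f_0$ invertible.

On the right, a lift of $F$ to $\mathcal E^Y/g$ is the same as a map $F1\to g$. By cancellation for left fibrations, $g_!$ identifies $\mathcal E^{Y'}$ with $\mathcal E^Y/g$. So the fibre is the space of functors $G:\mathcal E^X\to\mathcal E^{Y'}$ over $\mathcal E$ that preserve the terminal object. The comparison of fibres is $f\mapsto f^*$.

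These two spaces map compatibly to the space of equivalences $Y'_0\simeq X_0$. The first does so by $f\mapsto f_0$, and the second by evaluating $s_{Y'}G\simeq s_X$ at $1$. Fix such an equivalence and write $B$ for both objects. The fibres over it are
$$\mathrm{Map}_B(Y',X)\qquad\text{and}\qquad\mathrm{Map}_{/(\mathcal E/B)}(\mathcal E^X,\mathcal E^{Y'}).$$
For the second, note that functors over $\mathcal E/B$ automatically preserve the terminal object. These fibres are equivalent by Proposition 6.2. ∎

### Proof of Theorem B

Under (H), the indexed category $\mathcal E$ has realizations. It has totalizations by (F2), since pullback preserves limits. Apply Theorem 4.1 with $\mathcal U=\mathcal E$. Section 5 identifies $V$ with $\mathrm{Poly}_E$. Theorem A identifies the functor $\mathrm{Comon}(V)\to\mathbf P$ with $\mathrm{Ret}(E)\to\mathbf{Pra}(E)$. ∎

Over sets and spaces, the indexing can be omitted.

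**Corollary 6.3.** *Let $\mathcal S_{\le n}$ be the category of $n$-truncated spaces, for $0\le n\le\infty$. Polynomial comonads on $\mathcal S_{\le n}$ and their maps are equivalent to Segal objects in $\mathcal S_{\le n}$ and retrofunctors. Bicomodules from $X$ to $Y$ are equivalent, compatibly with composition, to non-indexed parametric right adjoints*
$$\mathrm{Fun}(X,\mathcal S_{\le n})\to\mathrm{Fun}(Y,\mathcal S_{\le n}).$$

*Proof.* Every map in $\mathcal S_{\le n}$ is exponentiable. Each $A=\mathcal E^X$, and each slice of it, satisfies $A(I)\simeq\mathrm{Fun}(I,A(1))$. That is, it is right Kan extended from the object $1$. On such indexed categories, evaluation at $1$ is an equivalence on hom-categories. It therefore preserves and detects adjunctions and pras. Apply Theorems A and B. ∎

The case $n=0$ is the theorem of [SGF]. The case $n=\infty$ answers Chen's question, and shows that completeness must be dropped. For a nontrivial discrete group $G$, the comonad $Z\mapsto Z^G$ corresponds to the one-object nerve of $G$, which is not complete. Its completion corresponds to the inequivalent comonad $Z\mapsto BG\times Z$.

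## 7. Necessity of the hypothesis

### Proof of Theorem C

Sufficiency is Theorem B. Conversely, assume that every bicomodule is induced by a pra.

Let $\mathsf J$ be an ordinary category, finite in case 1 and countable in case 2. Put $B=\coprod_{j\in\mathsf J}1$, so that $\mathcal E/B\simeq\prod_j\mathcal E$. Let $A(I)=\mathrm{Fun}(\mathsf J,E/I)$.

The restriction functor $A\to\prod_j\mathcal E$ has indexed left and right adjoints, given by the coproduct and product formulas for Kan extensions. It is monadic by (F3). By Proposition 3.3 and Theorem A, we have $A\simeq\mathcal E^X$ for some $X\in\mathrm{Ret}(E)$, with forgetful functor $s(a)=\coprod_ja_j$. Write $s\dashv t$ and $c=st$. Let $D:\mathcal E\to A$ be the constant diagram functor.

*Colimits.* The functor $sD=B\times-$ is polynomial, and it is a left $c$-comodule. It is thus a bicomodule from the identity comonad to $c$. By assumption it is induced by a pra $\mathcal E\to A$, and by (F4) that pra is equivalent to $D$. Since $D1=1$, the functor $D$ has an indexed left adjoint. This says that $\mathsf J$-colimits exist and are pullback-stable.

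In case 1, take $\mathsf J$ to be the parallel pair. This proves (H). In case 2, take $\mathsf J=\Delta^{op}$ to obtain stable realizations.

*Limits, in case 2.* Take $\mathsf J=\Delta$. Let $\Lambda:A\to\Omega$ be the limit computed in presheaves, so that $\Lambda(a)(Y)=\mathrm{Map}(DY,a)$. Then
$$\Lambda(tZ)(Y)\simeq\mathrm{Map}(B\times Y,Z).$$
So $\Lambda t$ is the polynomial $Z\mapsto Z^B$, and it is a right $c$-comodule. By assumption, $\Lambda t\simeq Ft$ as right comodules for some pra $F:A\to\mathcal E\subseteq\Omega$.

Consider the functor $G\mapsto Gt$ from $\mathrm{Fun}(A,\Omega)$ to right $c$-comodules in $\mathrm{Fun}(\mathcal E,\Omega)$. It induces equivalences on mapping spaces into any functor of the form $G's$, because $G'st$ is the cofree comodule on $G'$. It therefore does so for any target $G$ with $G\simeq\mathrm{Tot}\,G(ts)^{\bullet+1}$, since this resolution splits after composing with $t$ and so remains a limit of comodules.

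Both $F$ and $\Lambda$ preserve the resolution (1). Hence $F\simeq\Lambda$. So $\Lambda$ takes representable values, which means that totalizations exist. ∎

### Failure of composition over Cat and Top

The usual construction composes bicomodules $m$ and $n$ by taking the equalizer of $mn\rightrightarrows mcn$. It requires that this equalizer be preserved by the tensor product.

**Proposition 7.1.** *Let $E$ be the ordinary category $\mathbf{Cat}$ or $\mathbf{Top}$. There are a comonad $c$, a right comodule $m$ and a left comodule $n$ in $\mathrm{Poly}_E$ such that $mn\rightrightarrows mcn$ has no equalizer in $\mathrm{Poly}_E$ that is preserved by precomposition with all polynomials.*

*Proof.* In each case, some slice $E/I$ contains a parallel pair $W=(W_1\rightrightarrows W_0)$ of exponentiable objects whose coequalizer is not pullback-stable.

- In **Cat**, take $I=\{0<1<2\}$ and the two inclusions $\{1\}\rightrightarrows\{0<1\}\sqcup\{1<2\}$. The functors to $I$ lift factorizations uniquely, so they are exponentiable. The coequalizer is $I$. After pulling the pair back to $\{0<2\}$, the coequalizer is discrete.
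- In **Top**, take $I=1$ and the pair $\mathbb Z_{>0}\rightrightarrows\mathbb R$ formed by the inclusion and the constant map at $1$. Both spaces are locally compact Hausdorff, hence exponentiable. The coequalizer is not preserved by $-\times\mathbb Q$ [Mu, §22, Example 7].

Use the notation of the previous proof, with $\mathsf J$ the parallel pair. Define $F:A\to\mathcal E$ by requiring that a map $Y\to Fa$ be a map $Y\to I$ together with a transformation $Y\times_IW\to a$. This object exists, as a finite limit of exponentials by the $W_j$. The functor $F$ is a pra, with $F1=I$ and left adjoint $Y\mapsto Y\times_IW$.

Put $m=Ft$ and $n=sD$. Since $F$ preserves (1), the pointwise equalizer of $mn\rightrightarrows mcn$ is $FD$.

Suppose that $e$ is an equalizer in $\mathrm{Poly}_E$ that is preserved by precomposition. Precomposing with constant polynomials shows that the comparison $e\to FD$ is invertible at every $Z\in E$. In particular $e1\cong I$, so $e$ is given by some map $Q\to I$.

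The composite $e\to FD\to\Sigma_I(-)^{W_0}$ is a map of polynomials, so it comes from a map $W_0\to Q$ over $I$. Invertibility of $eZ\to FDZ$ for all $Z$ now says that
$$Y\times_IW_1\rightrightarrows Y\times_IW_0\to Y\times_IQ$$
is a coequalizer for every $Y\to I$. This contradicts the choice of $W$. ∎

Theorem 4.1, applied with $\mathcal I$ a point, supplies a substitute. For any complete and cocomplete category, including **Cat** and **Top**, it proves the bicomodule theorem for the monoidal category of all non-indexed parametric right adjoint endofunctors.
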